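\documentclass[aps,prd,onecolumn,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newcommand{\dcp}{\delta_{\mathrm{CP}}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\hv}{\mathrm{h}}
\newcommand{\lt}{\mathrm{l}}

\begin{document}

\title{Leptonic CP Violation Search without the Knowledge of $\delta m^2_{31}$ or of the Energy Scale}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study what the $\nu_\e$ appearance and $\nu_\mu$ survival spectra of a single neutrino beam determine when neither $\delta m^2_{31}$ nor the energy scale is known. Plotted against each other, the two spectra trace a curve. We prove, for exact three-flavor evolution and $\theta_{12}<\pi/4$, that any oriented arc of this curve determines $\dcp$, the three mixing angles, and the ratio $\delta m^2_{31}/\delta m^2_{21}$ with its sign. The energy calibration may be any continuous monotonic function common to the two channels. The matter profile, a common fractional energy resolution, the normalizations, flat backgrounds, and the $\nu_\e$ fraction of the beam may also be unknown. The result holds whenever CP is violated, and under an explicit condition when it is conserved. It shows that the generalized mass ordering degeneracy is the only exact degeneracy of these parameters. For a model with $D$ parameters and finite resolution, $D+1$ generic points of the curve suffice, which is seven points for matter of unknown constant density.
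\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Most parameters of three-flavor neutrino oscillation have now been measured to a few percent. The main exceptions are the CP-violating angle $\dcp$ and the sign of $\delta m^2_{31}$, which are the targets of DUNE and Hyper-Kamiokande~\cite{Dolan}.

The angle $\dcp$ is a subleading effect in the $\nu_\mu\to\nu_\e$ oscillation and is easily imitated. Koike, Okamura, Saito, and Takeuchi~\cite{KOST} pointed out that the ambiguity of $|\delta m^2_{31}|$ hides it, and that the $\nu_\mu$ survival events of the same beam remove this ambiguity. They demonstrated the remedy numerically for one setup, with the mixing angles, $\delta m^2_{21}$, the matter density, and the energy scale fixed. Other combined analyses are given in Refs.~\cite{combined}. An error in the scale of the mass differences is equivalent to a linear miscalibration of the energy, and it is only the simplest obstacle of its kind. The search is also disturbed by misreconstructed energies~\cite{Ankowski}, by the matter profile~\cite{Ota}, and by non-standard interactions~\cite{Liao}.

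Parameter degeneracies have been classified for measurements at a fixed energy~\cite{eightfold}, and the energy dependence is known to carry information on $\dcp$ without antineutrinos~\cite{Bernabeu}. The dependence of the probabilities on $\dcp$ is known exactly for any matter profile~\cite{YKT}. Model-independent tests of T and CP violation have been proposed, which compare different baselines or neutrinos with antineutrinos at reconstructed energies~\cite{Schwetz,Cheng}. With non-standard interactions there is one known exact degeneracy of the full spectra, the generalized mass ordering degeneracy~\cite{Bakhti,Coloma}. We know of no proof that there are no others, even for known energies and constant density.

In this paper, we give such a proof and dispense with the energy scale altogether. We regard the survival and appearance rates of each bin as the coordinates of a point in a plane, and we keep only the order of the bins. We show that any arc of the resulting curve fixes $\dcp$, the mixing angles, and $\delta m^2_{31}/\delta m^2_{21}$, up to the degeneracy just mentioned. The conclusion of Ref.~\cite{KOST} thus becomes a theorem for every baseline and energy window, with all the quantities that were fixed there left free. The theorem concerns exact degeneracies and is not a forecast of sensitivity.

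In Sec.~\ref{sec:theorem}, we state and prove the theorem. In Sec.~\ref{sec:example}, we apply it to the setup of Ref.~\cite{KOST} and reduce the arc to a finite number of points. Section~\ref{sec:conclusion} summarizes the results and discusses their limits.

\section{Irrelevance of the Ambiguity of $\delta m^2_{31}$ in the Combined Analysis}
\label{sec:theorem}

\subsection{Framework and the statement}

We use the standard parametrization of the mixing matrix $U$, with $U_{\alpha i}=\langle\alpha|i\rangle$. For a baseline $L$ and an energy $E$ we put $x=L/(2E)$. The evolution matrix $S(x)$ is the value at $t=1$ of the solution of
\begin{equation}
 i\frac{dS}{dt}=[xM+W(t)]S,\qquad S|_{t=0}=1,\qquad
 M=\sum_i m_i^2\,|i\rangle\langle i| .
 \label{eq:evolution}
\end{equation}
Here $W(t)$ is $L$ times the matter potential, and it may be any integrable Hermitian matrix function independent of $E$. Ordinary matter gives $W=v|\e\rangle\langle\e|$ with $v=\sqrt2G_{\mathrm F}n_\e L$. The beam contains $f$ electron neutrinos per muon neutrino, so that the flux of flavor $\alpha=\mu,\e$ at the detector is proportional to
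\begin{equation}
 p_\alpha(x)=P(\nu_\mu\to\nu_\alpha)+fP(\nu_\e\to\nu_\alpha).
\end{equation}
We take the observed rates, divided by the unoscillated rate, to be
\begin{equation}
 F_\alpha(x)=B_\alpha+N_\alpha\int p_\alpha(sx)\,dK(s),\qquad F=(F_\mu,F_\e),
 \label{eq:rates}
\end{equation}
with constant normalizations $N_\alpha>0$ and backgrounds $B_\alpha$. The probability measure $K$ describes the fractional energy resolution. It is either the unit mass at $s=1$ (perfect resolution), or it has a density with compact support in $(0,\infty)$ (finite resolution).

We define
\begin{equation}
 u_i=|U_{\mu i}|^2,\qquad z_i=U_{\e i}/U_{\mu i},
\end{equation}
and call the set $(M,W,f,K,N_\alpha,B_\alpha)$ a \emph{model} if it meets three conditions:
\begin{itemize}
\item[(i)] No element of $U$ vanishes, and $0<2\,\delta m^2_{21}<\min(|\delta m^2_{31}|,|\delta m^2_{32}|)$.
\item[(ii)] $0\le f<1$, and $f|z_iz_j|<1$ for $i\ne j$.
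\item[(iii)] If the resolution is finite, then $W_{\mu\e}=W_{\mu\tau}=0$.
\end{itemize}

We need one more condition on the true model alone. Let $\hv$ and $\lt$ label the heaviest and the lightest mass eigenstates. We call a model \emph{regular} in either of two cases. The first is $\sin\dcp\ne0$. The second is that $\sin\dcp=0$, some final stretch of the baseline lies in ordinary matter of constant nonzero density, and
\begin{equation}
 \Lambda\equiv\Lambda_\hv+\Lambda_\lt\ne0,\qquad
 \Lambda_i=\sum_{j\ne i}\frac{U_{\e j}^2\,(1-z_i/z_j)}{m_i^2-m_j^2}.
 \label{eq:Lambda}
\end{equation}
We verify Eq.~(\ref{eq:Lambda}) for realistic parameters in Sec.~\ref{sec:example}.

Two transformations leave the curve traced by $F$ unchanged. One is the rescaling $M\to cM$ with $c>0$. The other is the \emph{flip} $(M,W)\to(-M^*,-W^*)$, which conjugates $S$. It reverses the mass ordering and acts on the parameters as~\cite{Bakhti,Coloma}
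\begin{equation}
 \delta m^2_{31}\to-\delta m^2_{32},\qquad
 \theta_{12}\to\frac\pi2-\theta_{12},\qquad
 \dcp\to\pi-\dcp .
 \label{eq:flip}
\end{equation}

We mark the quantities of a trial model by a tilde. The trial model may assign its own value $\varphi(x)$ to the bin whose true value is $x$. It reproduces the data on an open interval $I$ if
\begin{equation}
 \tilde F(\varphi(x))=F(x)\qquad(x\in I).
 \label{eq:match}
\end{equation}

\begin{theorem}
\label{thm}
Let the true model be regular, and let a trial model satisfy Eq.~(\ref{eq:match}) with a continuous, strictly monotonic $\varphi$. Then $\varphi(x)=cx+d$, and $d=0$ if both models have finite resolution. If $\varphi$ is increasing, then the trial model or its flip has the true values of
\begin{equation}
 \dcp,\quad\theta_{12},\quad\theta_{13},\quad\theta_{23},\quad
 \delta m^2_{31}/\delta m^2_{21}.
 \label{eq:five}
\end{equation}
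If moreover $\theta_{12}$ and $\tilde\theta_{12}$ are both below $\pi/4$, the trial model itself has these values.
\end{theorem}

Exchanging the two models gives a further consequence: a CP-conserving model, regular or not, is never reproduced by a CP-violating one. Both channels are needed for the theorem. A monotonic stretch of a single spectrum can be fitted by any other stretch of the same direction, through the choice of $\varphi$, $\tilde N_\alpha$, and $\tilde B_\alpha$.

The proof takes the rest of this section. We continue the spectra to complex $x$, show that $\varphi$ is affine, remove the resolution, and then recover $U$.

\subsection{Spectra at complex energy}

First, we expand $S$ in the elements of $W$ that are off-diagonal in the mass basis:
\begin{equation}
 S(x)=\sum_{n\ge0}(-i)^n\sum_{i_0,\dots,i_n}|i_n\rangle\langle i_0|
 \int_{0<t_1<\dots<t_n<1}\!\!d^nt\,
 \prod_{k=1}^nW_{i_ki_{k-1}}(t_k)
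 \prod_{k=0}^n\exp\Bigl(-i\int_{t_k}^{t_{k+1}}[xm_{i_k}^2+W_{i_ki_k}]\,dt\Bigr),
\end{equation}
where $t_0=0$, $t_{n+1}=1$, and $i_k\ne i_{k-1}$. The variable $x$ enters only through $e^{-ixm}$, with $m=\sum_km^2_{i_k}(t_{k+1}-t_k)\in[m_\lt^2,m_\hv^2]$. For $n\ge1$ we have $\partial m/\partial t_1\ne0$, so no single value of $m$ carries a finite weight. The total weight of order $n\ge1$ is at most $(\sum_{ij}\int|W_{ij}|dt)^n/n!$. Hence
\begin{equation}
 S(x)=\sum_ie^{-i(xm_i^2+\Phi_i)}|i\rangle\langle i|
 +\int_{m_\lt^2}^{m_\hv^2}e^{-ixm}\,d\sigma(m),\qquad \Phi_i=\int_0^1W_{ii}\,dt,
 \label{eq:Srep}
\end{equation}
where $\sigma$ is a finite matrix-valued measure without atoms.

Let $\omega_1<\omega_2<\omega_3=\omega_1+\omega_2$ be the positive differences $m_i^2-m_j^2$. Condition (i) gives $\omega_1=\delta m^2_{21}$ and $\omega_2>2\omega_1$. With $Q=|\mu\rangle\langle\mu|+f|\e\rangle\langle\e|$, the continuation of $p_\alpha$ is $\langle\alpha|S(x)QS(x^*)^\dagger|\alpha\rangle$. A convolution with an atomless measure is atomless, so
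\begin{equation}
 N_\alpha p_\alpha(x)=\int_{-\omega_3}^{\omega_3}e^{-i\omega x}\,d\nu_\alpha(\omega),
 \label{eq:prep}
\end{equation}
where the finite complex measure $\nu_\alpha$ has atoms only at $0$ and $\pm\omega_a$. At $\omega_a=m_i^2-m_j^2$, the atom of $\nu_\mu$ is $C_a$ and that of $\nu_\e$ is $R_aC_a$, with
\begin{equation}
 C_a=N_\mu u_iu_j(1+fz_i^*z_j)\,e^{-i(\Phi_i-\Phi_j)}\ne0,\qquad
 R_a=\frac{N_\e}{N_\mu}\,z_iz_j^* .
 \label{eq:atoms}
\end{equation}
The matter potential shifts the phases of the two channels equally and cancels in $R_a$. This cancellation is the physical reason for the theorem.

We note three properties for later use. The functions $F_\alpha$ are entire of exponential type, and they are real and bounded for real $x$. The number $\mathrm{Im}\,R_a$ is a nonzero multiple of the Jarlskog invariant, and hence of $\sin\dcp$. The $z_i$ are distinct, because $|U_{\mu i}U_{\mu j}(z_i-z_j)|=|U_{\tau k}|$ for distinct $i,j,k$; in particular $R_2\ne R_3$.

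Second, we examine $T=F_\e/F_\mu$ on a vertical line $x=x_0+iy$ as $y\to+\infty$. Dominated convergence in Eq.~(\ref{eq:prep}) gives $e^{i\omega_3x}N_\mu p_\mu\to C_3$ and $e^{i\omega_3x}N_\e p_\e\to R_3C_3$, uniformly in $x_0$. The positive measure $e^{\omega_3sy}dK(s)$ concentrates at the upper end $s_+$ of the support of $K$. Therefore
\begin{equation}
 F_\mu(x)=[C_3+o(1)]\,e^{-i\omega_3s_+x_0}\int e^{\omega_3sy}\,dK(s),\qquad T(x)\to R_3 .
 \label{eq:growth}
\end{equation}
We claim that a regular model has the following property:
\begin{equation}
 \text{for every real }x_0,\quad y\,\mathrm{Im}\,T(x_0+iy)\ \text{has a nonzero limit, finite or infinite.}
 \label{eq:star}
\end{equation}
This is immediate from Eq.~(\ref{eq:growth}) when $\sin\dcp\ne0$.

When $\sin\dcp=0$, the matrix $U$ is real, and we write $S(x)=\exp[-i\tau(xM+v|\e\rangle\langle\e|)]S_0(x)$, where $\tau$ is the length in $t$ of the final stretch. For large $|x|$, the matrix $xM+v|\e\rangle\langle\e|$ has simple eigenvalues $xm_i^2+O(1)$ and bounded spectral projectors. By first-order perturbation theory, the ratio of the $\e$ and $\mu$ components of its $i$th eigenvector is
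\begin{equation}
 z_i(x)=z_i\,[1+v\Lambda_i/x+O(x^{-2})].
\end{equation}
Equation~(\ref{eq:Srep}), applied to the earlier part of the baseline, gives $S_0(x)=O(e^{(1-\tau)m_\hv^2y})$. The columns of $S(x)$ are thus proportional to the eigenvector $\hv$, up to terms exponentially smaller than $e^{m_\hv^2y}$. Likewise, those of $S(x^*)$ are proportional to the eigenvector $\lt$, up to terms exponentially smaller than $e^{-m_\lt^2y}$. It follows that $p_\e/p_\mu=z_\hv(x)\,z_\lt(x^*)^*$, up to an exponentially small error. Averaging over $s$ as before, we obtain
\begin{equation}
 T(x)=R_3\Bigl[1+\frac{v\Lambda}{s_+x}+o(1/y)\Bigr].
\end{equation}
The limit in (\ref{eq:star}) is then $-R_3v\Lambda/s_+\ne0$.

\subsection{Elimination of the calibration}

Third, we show that $\varphi$ is affine. A related question has been studied for the time warping of band-limited signals~\cite{warping}. We begin by constructing entire maps $G:\mathbb C\to\mathbb C^2$ and $w,\tilde w:\mathbb C\to\mathbb C$ such that
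\begin{equation}
 F=G\circ w,\qquad \tilde F=G\circ\tilde w,\qquad w=\tilde w\circ\varphi\ \text{ on }I .
 \label{eq:factor}
\end{equation}
The construction is akin to that of common factors of entire functions by Eremenko and Rubel~\cite{ER}.

A \emph{branch} is the germ of an irreducible analytic curve at a point of $\mathbb C^2$. Each branch has an injective holomorphic parametrization by a disc, through which every other parametrization factors holomorphically. Two distinct branches at a point have no other common point near it~\cite{Chirka}. The injective parametrizations are therefore charts that make the set of all branches a Hausdorff complex manifold of dimension one. The map $G$ that sends a branch to its base point is holomorphic.

Let $w(x)$ be the branch traced by $F$ near $x$, and define $\tilde w$ from $\tilde F$. Both maps are holomorphic on $\mathbb C$. For $x\in I$, Eq.~(\ref{eq:match}) shows that $w(x)$ and $\tilde w(\varphi(x))$ share points accumulating at their base point, so they coincide. The union of $w(\mathbb C)$ and $\tilde w(\mathbb C)$ is thus a connected Riemann surface. It is noncompact because $G$ is not constant, and by Liouville's theorem it is not covered by the disc because $w$ is not constant. By uniformization it is $\mathbb C$ or $\mathbb C\setminus\{0\}$. In the latter case we replace $G$ by $G\circ\exp$, and $w,\tilde w$ by logarithms that agree on the arc. This establishes Eq.~(\ref{eq:factor}).

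Suppose that both components of $G$ are polynomials. By Eq.~(\ref{eq:growth}), $|w(x_0\pm iy)|$ grows exponentially, and the rational function $G_\e/G_\mu$ has a finite limit at infinity. Then $T(x_0+iy)$ and $T(x_0-iy)$ approach the same value exponentially fast. They are complex conjugates, so $\mathrm{Im}\,T$ decays exponentially, contrary to (\ref{eq:star}). Hence some component $g$ of $G$ is transcendental.

We now use three classical results, writing $\mathcal M(r,g)=\max_{|x|=r}|g(x)|$.
\begin{itemize}
\item[(a)] For entire $g$ and $w$ with $w(0)=0$, one has $\mathcal M(r,g\circ w)\ge\mathcal M(c_0\mathcal M(r/2,w),g)$, where $c_0>0$ is an absolute constant~\cite{Polya}.
\item[(b)] An entire function with $\log\mathcal M(r)=o(r)$ that is bounded on the real axis is constant~\cite{Boas}.
\item[(c)] A nonconstant entire function of order less than $1/2$ has unbounded minimum modulus on the circles $|x|=r$ (Wiman's theorem~\cite{Boas}).
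\end{itemize}
After a translation we may take $w(0)=0$. Since $g\circ w$ is of exponential type, (a) gives
\begin{equation}
 \log\mathcal M\bigl(c_0\mathcal M(r/2,w),g\bigr)=O(r).
 \label{eq:polya}
\end{equation}
A transcendental $g$ has $\log\mathcal M(r,g)/\log r\to\infty$, so $\log\mathcal M(r,w)=o(r)$. By (b), the connected set $w(\mathbb R)$ is unbounded, and so it meets every circle about the origin. The function $g$ is bounded on this set, and by (c) its order is at least $1/2$. If $w$ were not a polynomial of degree at most two, Cauchy's estimate would give $\mathcal M(r,w)\ge\mathrm{const}\cdot r^3$. Equation~(\ref{eq:polya}) would then bound the order of $g$ by $1/3$. Thus $w$ has degree one or two, and the same argument applies to $\tilde w$.

If $w$ were quadratic, $T$ would be even about some point $x_0+iy_0$. Since $T(x^*)=T(x)^*$, we would have
\begin{equation}
 \mathrm{Im}\,T\bigl(x_0+i(y+y_0)\bigr)=-\mathrm{Im}\,T\bigl(x_0+i(y-y_0)\bigr),
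\end{equation}
whereas by (\ref{eq:star}) $\mathrm{Im}\,T$ has a fixed nonzero sign for large $y$. Hence $w$ is affine. Equation~(\ref{eq:growth}) now shows that $\log\mathcal M(r,G_\mu)$ grows at least linearly in $r$. A quadratic $\tilde w$ would make $\log\mathcal M(r,\tilde F_\mu)$ grow like $r^2$, which is impossible for exponential type. Hence $\tilde w$ is affine too, and
\begin{equation}
 \varphi(x)=cx+d,\qquad \tilde F(cx+d)=F(x)\quad\text{for all }x,
\end{equation}
with real $c\ne0$ and $d$.

It remains to dispose of $d$. Suppose that both models have finite resolution. Unitarity and (ii) give $p_\mu\le1$ on the real axis, and (iii) gives $p_\mu(0)=1$. Being analytic and nonconstant, $p_\mu$ equals one only on a discrete set. Since $K$ has a density, $F_\mu$ attains its maximum only at $x=0$. The same holds for $\tilde F_\mu$, so $d=0$. If instead one of the models has perfect resolution, we absorb the shift into that model by adding a multiple of its $M$ to its $W$. This does not change the parameters (\ref{eq:five}).

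From now on $c>0$, and we absorb $c$ into $\tilde M$. We have then $\tilde F=F$ identically. By flipping the trial model if necessary, we may also assume that the two mass orderings agree.

\subsection{Recovery of the parameters}

Fourth, we remove the resolution. The Fourier measures of $F_\alpha$ and $\tilde F_\alpha$ are equal. Their moments over positive frequencies give, for all $n\ge0$,
\begin{equation}
 \int s^ndK\int_{\omega>0}\omega^nd\nu_\alpha
 =\int s^nd\tilde K\int_{\omega>0}\omega^nd\tilde\nu_\alpha\qquad(\alpha=\mu,\e).
\end{equation}
The moments of $K$ and $\tilde K$ are positive, and they cancel when we cross-multiply the two channels:
\begin{equation}
 \iint_{\omega,\tilde\omega>0}(\omega\tilde\omega)^n
 \bigl[d\nu_\mu(\omega)\,d\tilde\nu_\e(\tilde\omega)-d\nu_\e(\omega)\,d\tilde\nu_\mu(\tilde\omega)\bigr]=0 .
\end{equation}
A measure of bounded support whose moments all vanish is zero. The image of the bracket under $(\omega,\tilde\omega)\mapsto\omega\tilde\omega$ therefore vanishes. Its atoms arise only from pairs of atoms, so
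\begin{equation}
 \sum_{(a,b):\ \omega_a\tilde\omega_b=\Omega}C_a\tilde C_b\,(\tilde R_b-R_a)=0
 \qquad\text{for every }\Omega>0 .
 \label{eq:cross}
\end{equation}

We measure the frequencies of each model in units of its largest one, so that $\omega_3=\tilde\omega_3=1$. The value $\Omega=1$ comes only from the pair $(3,3)$, and it gives $\tilde R_3=R_3$. The next value, $\Omega=\max(\omega_2,\tilde\omega_2)$, can come only from $(2,3)$ and $(3,2)$. Neither term vanishes, because $R_2\ne R_3$ and $\tilde R_2\ne\tilde R_3$. Both must then be present, so $\tilde\omega_2=\omega_2$ and $\tilde\omega_1=\omega_1$. The ratio $\delta m^2_{31}/\delta m^2_{21}$ is thus the same in the two models.

Since $\omega_2>2/3$ and $\omega_1<1/3$, the six products $\omega_a\omega_b$ with $a\le b$ are distinct. Equation~(\ref{eq:cross}) then reads
\begin{equation}
 \tilde R_a=R_a,\qquad (C_a\tilde C_b-C_b\tilde C_a)(R_b-R_a)=0 .
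\end{equation}
We know that $R_2\ne R_3$, and $R_1$ differs from at least one of them. Hence $\tilde C_a/C_a$ is independent of $a$. Moreover, the three products $z_iz_j^*$ fix the $z_i$ up to a common phase. Thus there are constants $\kappa,\zeta\ne0$ such that
\begin{equation}
 \tilde C_a=\kappa C_a,\qquad \tilde z_i=\zeta z_i .
 \label{eq:prop}
\end{equation}

Finally, we use the orthonormality of the first two rows of $U$:
\begin{equation}
 \sum_iu_i=1,\qquad\sum_iu_iz_i=0,\qquad\sum_iu_i|z_i|^2=1 .
 \label{eq:unitarity}
\end{equation}
If $\sin\dcp\ne0$, the $z_i$ span the complex plane over the reals. The first two equations then have a unique real solution, so $\tilde u_i=u_i$, and the third gives $|\zeta|=1$.

If $\sin\dcp=0$, the $R_a$ are real, and so are $U$, $\tilde U$, and $\zeta$. For distinct $i,j,k$, put $q_i=z_jz_k$. Evaluating $\sum_mu_m(z_m-z_j)(z_m-z_k)$ by Eq.~(\ref{eq:unitarity}) gives
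\begin{equation}
 u_i\,(z_i-z_j)(z_i-z_k)=1+q_i .
 \label{eq:ui}
\end{equation}
By Eq.~(\ref{eq:atoms}) and (ii), the atom belonging to the pair $j,k$ has the modulus
\begin{equation}
 |C_a|=N_\mu u_1u_2u_3\,(z_i-z_j)(z_i-z_k)\,\frac{1+fq_i}{1+q_i}.
\end{equation}
Equation~(\ref{eq:prop}) now says that $(1+\tilde f\zeta^2q)/(1+\zeta^2q)$ agrees with a nonzero constant multiple of $(1+fq)/(1+q)$ at the three distinct points $q=q_i$. These are nonconstant M\"obius maps, since $f,\tilde f\ne1$, and so they are identical. Their poles coincide, which gives $\zeta^2=1$, and Eq.~(\ref{eq:ui}) gives $\tilde u_i=u_i$.

In both cases the first two rows of $\tilde U$ and $U$ agree up to rephasing, and unitarity fixes the third. The mixing angles and $\dcp$ are therefore equal. The flip sends $\theta_{12}$ to $\pi/2-\theta_{12}$, so it cannot have been used if both solar angles are below $\pi/4$. This completes the proof of Theorem~\ref{thm}.

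\section{Analysis of an Example Setup}
\label{sec:example}

\subsection{Example setup and its regularity}

We take the setup of Ref.~\cite{KOST}. It has $L=770~\mathrm{km}$, a constant density of $2.6~\mathrm{g/cm^3}$, and $f=0.007$. The parameters are $|\delta m^2_{31}|=2.5\times10^{-3}~\mathrm{eV}^2$, $\delta m^2_{21}=8.2\times10^{-5}~\mathrm{eV}^2$, $\sin^2\theta_{12}=0.3$, $\sin^22\theta_{23}=1$, and $\sin^22\theta_{13}=0.06$. Conditions (i)--(iii) hold, and the test values $\dcp=\pm\pi/2$ are regular by definition.

For the remaining test values we have $(U_{\e1}^2,U_{\e2}^2,U_{\e3}^2)\simeq(0.689,0.295,0.015)$ and
\begin{equation}
 (z_1,z_2,z_3)\simeq
 \begin{cases}
 (-1.80,\ 1.00,\ 0.176)&\text{for }\dcp=0,\\
 (-2.64,\ 0.85,\ -0.176)&\text{for }\dcp=\pi .
 \end{cases}
\end{equation}
One of the four terms of $\Lambda$ has the denominator $\pm\delta m^2_{21}$, and its numerator exceeds $0.8$ for either mass ordering. The other three have numerators below $0.8$ and denominators above $29\,\delta m^2_{21}$ in modulus. Hence
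\begin{equation}
 |\Lambda|\,\delta m^2_{21}>0.8\,(1-3/29)>0.7 .
\end{equation}
All eight test points of Ref.~\cite{KOST} are thus regular. In the limit of narrow bins, none of them can be reproduced exactly by other values of the parameters (\ref{eq:five}) with $\theta_{12}<\pi/4$, whatever nuisance quantities of Sec.~\ref{sec:theorem} the trial model uses.

\subsection{Constraints from a finite number of energies}

An experiment supplies finitely many points and fits finitely many parameters. Consider a family of models with finite resolution and $\theta_{12}<\pi/4$, for which $F$ depends real-analytically on $x$ and on a parameter $\lambda$ in an open subset of $\mathbb R^D$. We count the five quantities (\ref{eq:five}) among the components of $\lambda$. The following dimension count is of the kind introduced by Sontag~\cite{Sontag}.

\begin{corollary}
\label{cor}
Let the true member of the family be regular, let $I\subset(0,\infty)$, and let $n\ge D+1$. For almost every $(x_1,\dots,x_n)\in I^n$, any member that satisfies $\tilde F(\tilde x_k)=F(x_k)$ for all $k$, with arbitrary $\tilde x_k>0$, has the true values of the parameters (\ref{eq:five}).
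\end{corollary}

To prove this, note that the solutions $(\tilde\lambda,x_k,\tilde x_k)$ of these equations form a real-analytic set. Such a set is a countable union of analytic manifolds, on each of which the projection to $\tilde\lambda$ has constant rank~\cite{BM}. By Sard's theorem, almost every $(x_1,\dots,x_n)$ is a regular value of the projection to $I^n$ on all these manifolds. At a solution above such a value, the latter projection has rank $n$, and it retains a rank of at least $n-D\ge1$ when $\tilde\lambda$ is held fixed.

There is thus an analytic path of solutions with fixed $\tilde\lambda$ along which some $x_k$ varies. On this path $\tilde x_k=\varphi(x_k)$ is a nonconstant analytic function, and it is strictly monotonic on a subinterval. Theorem~\ref{thm} gives $\varphi(x)=cx$, and $c>0$ because $x_k$ and $\tilde x_k$ are positive. The rest of the theorem then proves the corollary.

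With a known finite resolution and an unknown constant density we have $D=6$, so seven generic points suffice. Neither their energies nor their order is needed. If the two normalizations, the two backgrounds, $f$, and the width of the resolution are free as well, thirteen points suffice.

The corollary also shows that the statistical problem is generically nonsingular, by an argument familiar from Ref.~\cite{Rothenberg}. At almost every $(\lambda,x_1,\dots,x_n)$, the map to $(F(x_1),\dots,F(x_n))$ has locally constant rank, so the null vectors of its differential are tangent to its level sets. By Corollary~\ref{cor} and Fubini's theorem, the parameters (\ref{eq:five}) are constant on almost all of these sets. The Fisher matrix of the Poisson counts has the same null vectors. The information matrix of the five parameters is therefore positive definite, and proportional to the exposure, even after every $x_k$ and all the other parameters are profiled out.

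We can estimate what is lost by giving up the energy of a bin. Let the bin contain $\mathcal NF_\mu$ and $\mathcal NF_\e$ events on average, and fix everything except $\dcp$ and the value of $x$ in that bin. Eliminating $x$ from the $2\times2$ Fisher matrix leaves the information
\begin{equation}
 \mathcal I=\mathcal N\,\frac{(F_\mu'\dot F_\e-F_\e'\dot F_\mu)^2}{F_\e F_\mu'^2+F_\mu F_\e'^2},
\end{equation}
where the prime and the dot denote derivatives with respect to $x$ and $\dcp$. If we neglect $\dot F_\mu$, this is the appearance information at known $x$, namely $\mathcal N\dot F_\e^2/F_\e$, divided by $1+F_\mu F_\e'^2/(F_\e F_\mu'^2)$.

At leading order in vacuum, with maximal mixing and an ideal detector, $F_\mu\simeq\cos^2\Delta$ and $F_\e\simeq\frac12\sin^22\theta_{13}\sin^2\Delta$, where $\Delta=|\delta m^2_{31}|L/(4E)$. The divisor becomes $1+\frac12\sin^22\theta_{13}\cot^2\Delta$. For the example setup it is at most $1.03$ for $\pi/4\le\Delta\le3\pi/4$, that is, from about $1.0$ to $3.1~\mathrm{GeV}$. This figure is only a leading-order estimate, and none of the proofs uses it. It fails in particular at the bottom of a smeared survival dip, where $F_\mu'=0$ but $F_\mu>0$.

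\section{Conclusion and Discussions}
\label{sec:conclusion}

We studied the combined analysis of $\nu_\e$ appearance and $\nu_\mu$ survival events for one beam and one baseline. We proved that, for a regular true model, any oriented arc of the curve traced by the two rates determines $\dcp$, the mixing angles, and $\delta m^2_{31}/\delta m^2_{21}$, including the mass ordering and the octant of $\theta_{23}$. The only external input is $\theta_{12}<\pi/4$. The value of $\delta m^2_{31}$, the calibration, the resolution, and the matter profile need not be known. The conclusion cannot be extended to the scale of the mass differences or to the flip (\ref{eq:flip}), since both leave the curve unchanged. For a family with $D$ parameters and finite resolution, we reduced the arc to $D+1$ generic points.

Uniqueness does not guarantee small errors, and we have not improved the projected precision of any experiment~\cite{Dolan}. No error bound can in fact hold uniformly over all Hermitian $W$. Two thin and dense flavor-changing layers at the ends of the baseline can undo a rotation of $M$ to any accuracy on a bounded interval of $x$, although by Theorem~\ref{thm} they never do so exactly. Error bars require a restricted family such as that of Sec.~\ref{sec:example}. They may be large when many parameters are free, and their size is a question for simulation.

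The detector model in Eq.~(\ref{eq:rates}) is also idealized. We assumed that the two channels share the calibration and the resolution, and that the distribution of the true energy in a bin has a fixed shape on a logarithmic scale. We also took the normalizations and the backgrounds to be independent of the energy. Some assumption of this kind is unavoidable, because an arbitrary distortion of one channel alone can turn one curve into another; the effect of such distortions on $\dcp$ is studied in Ref.~\cite{Pinheiro}. Within our framework, what uniqueness requires of an experiment is the calibration of the two channels relative to each other, and not the absolute energy of the neutrinos.

\begin{thebibliography}{99}

\bibitem{Dolan} S.~Dolan, arXiv:2612.18576, and references therein.

\bibitem{KOST} M.~Koike, N.~Okamura, M.~Saito, and T.~Takeuchi, arXiv:hep-ph/0510082.

\bibitem{combined} P.~Huber, M.~Lindner, and W.~Winter, arXiv:hep-ph/0204352; A.~Donini, E.~Fern\'andez-Mart\'inez, and S.~Rigolin, arXiv:hep-ph/0411402; P.~Coloma, H.~Minakata, and S.~J.~Parke, arXiv:1406.2551.

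\bibitem{Ankowski} A.~M.~Ankowski \textit{et al.}, arXiv:1507.08561.

\bibitem{Ota} T.~Ota and J.~Sato, arXiv:hep-ph/0011234.

\bibitem{Liao} J.~Liao, D.~Marfatia, and K.~Whisnant, arXiv:1601.00927.

\bibitem{eightfold} J.~Burguet-Castell \textit{et al.}, arXiv:hep-ph/0103258; H.~Minakata and H.~Nunokawa, arXiv:hep-ph/0108085; V.~Barger, D.~Marfatia, and K.~Whisnant, arXiv:hep-ph/0112119.

\bibitem{Bernabeu} J.~Bernab\'eu and C.~Espinoza, arXiv:0712.1034; arXiv:0905.2913.

\bibitem{YKT} H.~Yokomakura, K.~Kimura, and A.~Takamura, arXiv:hep-ph/0207174.

\bibitem{Schwetz} T.~Schwetz and A.~Segarra, arXiv:2106.16099.

\bibitem{Cheng} T.~Cheng, K.~J.~Kelly, M.~Knobbe, and P.~A.~N.~Machado, arXiv:2610.37744.

\bibitem{Bakhti} P.~Bakhti and Y.~Farzan, arXiv:1403.0744.

\bibitem{Coloma} P.~Coloma and T.~Schwetz, arXiv:1604.05772.

\bibitem{warping} J.~Clunie, Q.~I.~Rahman, and W.~J.~Walker, J.\ London Math.\ Soc.\ \textbf{61}, 163 (2000); X.-G.~Xia, arXiv:2407.01083.

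\bibitem{ER} A.~Eremenko and L.~A.~Rubel, Adv.\ Math.\ \textbf{124}, 334 (1996).

\bibitem{Chirka} E.~M.~Chirka, \textit{Complex Analytic Sets} (Kluwer, Dordrecht, 1989).

\bibitem{Polya} G.~P\'olya, J.\ London Math.\ Soc.\ \textbf{1}, 12 (1926).

\bibitem{Boas} R.~P.~Boas, \textit{Entire Functions} (Academic Press, New York, 1954), Chaps.~3 and 6.

\bibitem{Sontag} E.~D.~Sontag, J.\ Nonlinear Sci.\ \textbf{12}, 553 (2002).

\bibitem{BM} E.~Bierstone and P.~D.~Milman, Publ.\ Math.\ IH\'ES \textbf{67}, 5 (1988).

\bibitem{Rothenberg} T.~J.~Rothenberg, Econometrica \textbf{39}, 577 (1971).

\bibitem{Pinheiro} J.~P.~Pinheiro and S.~Urrea, arXiv:2604.20956.

\end{thebibliography}

\end{document}
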